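\documentclass[12pt]{article}
\usepackage[letterpaper,left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\hP}{\widehat{\Pi}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Sharp Convergence of Independence Metropolis-Hastings Averages: Finite-Sample Rates, Uniform Profiles, and Exact Iteration Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
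We study the worst-case expected absolute error, over bounded functions, of the average of an independence Metropolis-Hastings chain started from its proposal.
For every run length and every target without an atom of mass above one half, we determine this risk up to absolute constants.
When the log importance weight spreads out, as it typically does in high dimensions, we give a formula for the risk whose relative error vanishes uniformly over all run lengths.
Inside the cutoff window we obtain an explicit second-order expansion.
Under a local limit condition, the expansion determines the required number of iterations up to a factor $1+o(1)$.
This number is a quantile of the importance weight multiplied by a universal constant depending only on the accuracy.
These results sharpen the convergence criterion and the logarithmic cutoff profile of Brown.
\end{abstract}

\section{Introduction}

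The independence Metropolis-Hastings (IMH) algorithm \citep{hastings,tierney} converts draws from a fixed proposal into a Markov chain with a prescribed invariant distribution.
It is a natural way to correct an approximation to a target, and the practical question is how long the chain must run.
For importance sampling, \citet{CD} answered this question on a logarithmic scale.
The corresponding answer for the IMH algorithm was recently given by \citet{brown}.

Let $\Pi$ be a target and $\Q$ a proposal on a standard Borel space $\X$, with finite importance weight $w=d\Pi/d\Q$.
Let $(X_t)_{t\ge0}$ be the IMH process with $X_0\sim\Q$.
Following \citet{brown}, we consider
\begin{align}
R_T=\sup_{\|f\|_\infty\le1}\E\left|\frac1T\sum_{t=0}^{T-1}f(X_t)-\int_\X f\,d\Pi\right|,
\qquad
T_\e=\inf\{T\ge1:R_T\le\e\}.
\label{eq:risk}
\end{align}
For a sequence of pairs $(\Q_n,\Pi_n)$ and $T_n\to\infty$, Brown showed that the risk vanishes exactly when $w_n/T_n\to0$ in $\Pi_n$ probability.
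When $\log w_n$ is asymptotically normal with mean $\H_n$ and variance $\V_n\to\infty$, he showed that the risk at time $\exp(\H_n+z\sqrt{\V_n})$ tends to $2(1-\Phi(z))$.
These limits do not give the rate at which the risk vanishes.
They also locate $T_\e$ only within a factor $\exp(o(\sqrt{\V_n}))$, which may be unbounded.

Section~\ref{sec:main} resolves both points.
Theorem~\ref{thm:rate} gives finite-sample upper and lower bounds on $R_T$ that match up to absolute constants.
Theorem~\ref{thm:uniform} finds the leading asymptotics of $R_T$ simultaneously for all $T$, under an assumption weaker than that of the Gaussian profile.
Theorem~\ref{thm:second} is a finite-sample second-order formula for the cutoff window, and Theorem~\ref{thm:length} uses it to find $T_\e$ up to a factor $1+o(1)$.
Section~\ref{sec:applications} treats Gaussian and product targets.
For example, if $\Pi=N(\mu,I_d)$, $\Q=N(0,I_d)$ and $\|\mu\|\to\infty$, then
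\[
T_\e\sim C(\e)\exp\left(\|\mu\|^2/2+\Phi^{-1}(1-\e/2)\|\mu\|\right)
\]
for an explicit constant $C(\e)$, with $C(1)\approx1.57$.

Most earlier theory for the IMH algorithm concerns its marginal distributions.
This includes the spectrum and exact transition probabilities \citep{liu,ST}, geometric rates for bounded weights \citep{MT,wang}, bounds for unbounded weights \citep{DJKW,DA}, and comparisons with related samplers \citep{BDR}.
For averages, \citet{DL} characterize finiteness of the asymptotic variance.
For importance sampling, \citet{beh} prove a consistency criterion analogous to Brown's.
\citet{BS} show that the integrated coverage $\int(w\wedge u)\,d\Pi$ governs the sample complexity of estimating a normalizing constant, and the same functional determines the rate in Theorem~\ref{thm:rate}.
Their lower bound is over a family of targets, while ours holds for each given pair.
Our proofs use the truncation of the weight from \citet{brown}, the nested structure behind the formulas of \citet{liu} and \citet{ST}, and the description of a Metropolis-Hastings path by geometric holding times \citep[see][]{DR}.

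\section{Background and Notation}
\label{sec:background}

From a state $x$, the algorithm draws $y\sim\Q$ and accepts it with probability $\alpha(x,y)=1\wedge w(y)/w(x)$, taken to be $1$ if $w(x)=0$.
Let $\P$ be the resulting kernel.
We write $\Pi(f)$ for an integral, $I_A$ for an indicator, and
\[
\hP(f)=\frac1T\sum_{t=0}^{T-1}f(X_t),
\qquad
e_T(A)=\E|\hP(A)-\Pi(A)|.
\]
Every function with values in $[0,1]$ is a mixture of indicators, so $R_T=2\sup_Ae_T(A)$ over Borel sets $A$.
Note that $e_T(A^c)=e_T(A)$.

Let $M(v)=\Pi(w\le v)$.
The probability $a(v)$ of accepting a proposal from a state of weight $v$ is $a(0)=1$ and, for $v>0$,
\begin{align}
a(v)=\Pi\left(\frac1{v\vee w}\right)=\int_v^\infty\frac{M(s)}{s^2}\,ds,
\qquad
\frac{M(v)}v\le a(v)\le1\wedge\frac1v.
\label{eq:a}
\end{align}
Let $V_1,V_2,\ldots$ be independent with $\Prob(V_i\ge v)=a(v)$, and let $N_k=\max_{i\le k}V_i$.
Thus $V_i$ has mass $\Q(w=0)$ at zero and density $M(s)/s^2$ on $(0,\infty)$.
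Put $\Pi^v=\Pi(\cdot\mid w\le v)$ for $v>0$ and $\Pi^0=\Q(\cdot\mid w=0)$, whenever these are defined.
Let $\K_v(x,\cdot)$ be $\Pi^v$ if $w(x)\le v$ and the point mass at $x$ otherwise.
Integrating over $V_1$ gives
\[
\E\left[I_{\{V_1\ge w(x)\}}\Pi^{V_1}(dy)\right]=\alpha(x,y)\Q(dy),
\qquad
\E\,\Pi^{V_1}=\Q.
\]
We may therefore draw $X_0$ from $\Pi^{V_1}$ and $X_t$ from $\K_{V_{t+1}}(X_{t-1},\cdot)$.
An acceptance at time $t$ is the event $V_{t+1}\ge w(X_{t-1})$.

Two measures of the spread of $\log w$ will appear, namely
\[
\Delta_T=\Pi\left(\frac wT\wedge\frac Tw\right),
\qquad
\delta=\sup_{s>0}\Pi(s<w\le2s).
\]
The Cauchy-Schwarz inequality and summation over dyadic intervals give
\begin{align}
M(v)^2\le\Pi(wI_{\{w\le v\}})\le2\delta v,
\qquad
\Delta_T\le4\delta.
\label{eq:delta}
\end{align}
For a sequence of pairs $(\Q_n,\Pi_n)$, all of these quantities depend on $n$, and we often omit the index.

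\section{High-dimensional Convergence Theory and Sharp Profiles}
\label{sec:main}

Let $\rho_T$ be the unique solution in $(0,1]$ of the first equation below, and define $\theta_T$ by the second:
\[
\rho_T=\Pi\left(1\wedge\frac w{T\rho_T}\right),
\qquad
\theta_T=\Pi\left(1\wedge\frac{T+1}{2w}\right).
\]
The first result gives the order of both $R_T$ and $2-R_T$.

\begin{theorem}
\label{thm:rate}
For every pair $(\Q,\Pi)$ and every $T\ge1$,
\begin{align}
R_T\le8\rho_T,
\qquad
\max\{\theta_T/4,\;2\theta_T-5\theta_T^2\}\le2-R_T\le2\theta_T.
\label{eq:rate}
\end{align}
If $\Pi$ has no atom of mass greater than $1/2$, then also $R_T\ge\rho_T/50000$.
\end{theorem}

The constant in the last bound is not optimized.
Some condition on atoms is necessary, since $R_T=0$ when $\Pi=\Q$ is a point mass.
Because $\rho_{T_n}\to0$ exactly when $w_n/T_n\to0$ in $\Pi_n$ probability, Theorem~\ref{thm:rate} identifies the rate in \citet[Theorem~1]{brown}.

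In high dimensions we can also find the leading constant, at every $T$ at once.
Let $Y_t\sim\Q$ and standard exponential variables $\Ex_t$ all be independent, and set
\[
S_T=\frac1T\sum_{t=1}^T\min\{t,\;w(Y_t)\Ex_t\}.
\]
One can read the $t$th term as the time for which a proposal is held when $t$ steps of the run remain.

\begin{theorem}
\label{thm:uniform}
If $\delta(\Q_n,\Pi_n)\to0$, then
\[
\lim_{n\to\infty}\;\sup_{T\ge1}\left|\frac{R_T(\Q_n,\Pi_n)}{2\,\E|S_T-1|}-1\right|=0.
\]
\end{theorem}

The assumption holds whenever $\log w_n$, after centering and division by a scale tending to infinity, has a continuous limit law.
In particular, it holds under the hypotheses of the Gaussian profile in \citet[Theorem~2]{brown}.
The proof shows that $\E|S_T-1|=\Pi(w>T)+o(1)$, which recovers that profile.
The conclusion remains sharp however small the risk becomes.
The assumption cannot simply be dropped: for $\Pi=\Q$ we have $R_T\le T^{-1/2}$ and $2\E|S_T-1|\sim\sqrt{8/(\pi T)}$.
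When $\delta$ does not vanish, we know the order of the risk from Theorem~\ref{thm:rate}, but we have not determined its leading constant in general.

Inside the cutoff window, multiplying $T$ by a constant changes the risk by only $O(\delta)$.
To find $T_\e$ we therefore need the next term.
For $p\in(0,1)$ and $x>0$, define
\[
G_p(x)=1+\frac1x\int_0^1\sgn(s-p)(1-s)e^{-(1-p)s/x}\,ds.
\]

\begin{theorem}
\label{thm:second}
For each $\gamma\in(0,1/2)$ there is a constant $C_\gamma$ with the following property.
For every pair $(\Q,\Pi)$ and every $T\ge1$ such that $p=\Pi(w>T)\in[\gamma,1-\gamma]$,
\[
\left|R_T-2\int_\X G_p(w/T)_+\,d\Pi\right|\le C_\gamma\Delta_T^2.
\]
Moreover, the function
\[
F_p(\lambda)=1-p\lambda+2\{(1-p)\lambda-1\}e^{-p\lambda}+e^{-\lambda}
\]
has a unique positive zero $\lambda_p$, and $f=2I_{\{w>(1-p)T/\lambda_p\}}-1$ attains the supremum in \eqref{eq:risk} up to $2C_\gamma\Delta_T^2$.
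\end{theorem}

For $\e\in(0,2)$ and $p=\e/2$, define
\begin{align}
C(\e)=\frac{\lambda_p}{1-p}\exp\left(\frac1{1-p}\int_0^1\sgn(s-p)\frac{(1-s)(1-e^{-\lambda_ps})}s\,ds\right).
\label{eq:C}
\end{align}

\begin{theorem}
\label{thm:length}
Fix $\e\in(0,2)$.
Suppose there are $u_n>0$ and $b_n\to\infty$ such that $\delta(\Q_n,\Pi_n)=O(1/b_n)$ and, for every $s\in\R$,
\begin{align}
\Pi_n(w_n>u_ne^s)=\frac\e2-\frac s{b_n}+o\left(\frac1{b_n}\right).
\label{eq:local}
\end{align}
Then
\[
\lim_{n\to\infty}\frac{T_\e(\Q_n,\Pi_n)}{u_n}=C(\e).
\]
The same limit holds for the last time $T$ at which $R_T>\e$.
\end{theorem}

Condition \eqref{eq:local} is a local limit theorem for $\log w_n$ at its $(1-\e/2)$-quantile.
The constant $C(\e)$ does not depend on the model.
Numerically, $\lambda_{1/2}\approx2.432$ and $C(1)\approx1.57$.
As $p\to0$, the equation $F_p(\lambda_p)=0$ gives $p\lambda_p\sim\log(1/p)$.
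The integral in \eqref{eq:C} is then $\log(1/p)-1-\log(p\lambda_p)-\gamma_E+o(1)$, where $\gamma_E$ is Euler's constant.
Hence $C(\e)\sim4e^{-1-\gamma_E}\e^{-2}$ as $\e\to0$.

We turn to the proofs, beginning with three general lemmas.
Call $A$ an upper set if $w(y)\ge w(x)$ for all $y\in A$ and $x\notin A$.
The density in part (ii) below is due to \citet{ST}.

\begin{lemma}
\label{lem:marginal}
Let $k\ge1$.
\begin{enumerate}
\item[(i)] We have $\P^k=\E\,\K_{N_k}$, and $X_{k-1}$ has law $\E\,\Pi^{N_k}$.
\item[(ii)] On $\{w>0\}$, the law of $X_{k-1}$ has $\Pi$-density $h_k(w)$, where
\[
h_k(v)=\int_v^\infty\frac{k(1-a(s))^{k-1}}{s^2}\,ds,
\qquad
1-(1-1/v)_+^k\le h_k(v)\le\frac kv.
\]
If $M(v)>0$, then $h_k(v)=\E[I_{\{N_k\ge v\}}/M(N_k)]\le\{1-(1-1/v)_+^k\}/M(v)$.
\item[(iii)] If $A$ is an upper set, then $\Pi^v(A)\le\Pi(A)$, and so $\Prob(X_{k-1}\in A)\le\Pi(A)$.
\item[(iv)] From any state, the probability of accepting at least once in the next $k$ steps and being in a set $A$ after them is at most $\Prob(X_{k-1}\in A)$.
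\end{enumerate}
\end{lemma}

\begin{proof}
For $u\le v$, the kernel $\K_u$ preserves the set $\{w\le v\}$ and the measure $\Pi^v$.
Hence $\K_u\K_v=\K_{u\vee v}$ and $\Pi^u\K_v=\Pi^{u\vee v}$ for all $u,v$, which gives (i).
Part (ii) follows from (i) and \eqref{eq:a}, since $N_k$ has density $k(1-a(s))^{k-1}M(s)/s^2$ on $(0,\infty)$.
For (iii), we may assume $\Pi(A)<1$.
Then either $\{w\le v\}$ misses $A$ or it contains $A^c$, and the bound holds in both cases.
For (iv), a chain started at $x$ accepts within $k$ steps exactly when $N_k\ge w(x)$.
Given the $V_i$, its law after $k$ steps is then $\Pi^{N_k}$.
\end{proof}

Write $\bar h=T^{-1}\sum_{k=1}^Th_k$, which is nonincreasing, and $s_u^2=\Pi(wI_{\{w\le u\}})/T$.
For a Borel set $A$ and $u>0$ with $M(u)>0$, we use the decomposition
\begin{align}
I_A=\Pi^u(A)+g+g',
\quad
g=(I_A-\Pi^u(A))I_{\{w\le u\}},
\quad
g'=(I_A-\Pi^u(A))I_{\{w>u\}}.
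\label{eq:split}
\end{align}
Note that $\Pi(g)=0$.

\begin{lemma}
\label{lem:variance}
In \eqref{eq:split}, $\E\,\hP(g)^2\le8s_u^2/M(u)^2$ and $|\E\,\hP(g)|\le2s_u^2/M(u)^2$.
\end{lemma}

\begin{proof}
Let $D=\Pi^u(1/a(w))$.
By \eqref{eq:a} and Jensen's inequality, $a(v)\ge M(u)/(v+\Pi^u(w))$ for $v>0$.
Therefore
\[
D\le\frac{2\Pi^u(w)}{M(u)}=\frac{2Ts_u^2}{M(u)^2}.
\]
For $v\le u$ we have $|\Pi^v(g)|\le\Pi^u(w>v)$, and for $v>u$ we have $\Pi^v(g)=0$.
Since $\Prob(N_k<v)=(1-a(v))^k$, it follows that
\[
\E|\Pi^{N_k}(g)|\le\Pi^u\left((1-a(w))^k\right).
\]
Summing over $k$ proves the second claim.
Lemma~\ref{lem:marginal}(i) also gives
\[
\sum_{k\ge0}|\P^kg(x)|\le\frac1{a(w(x))}+D.
\]
Since $1/a$ is nondecreasing, $\Pi^v(I_{\{w\le u\}}/a(w))\le D$ for every $v$.
The same bound then holds under the law of each $X_t$.
As $|g|\le I_{\{w\le u\}}$, we obtain
\[
T^2\,\E\,\hP(g)^2\le2\sum_{t=0}^{T-1}\E\Big[|g(X_t)|\sum_{k\ge0}|\P^kg(X_t)|\Big]\le4TD.
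\qedhere
\]
\end{proof}

We record the case $u=T$.
Suppose $p=\Pi(w>T)<1$, and put
\[
b(A)=\Pi(A)-\Pi^T(A)=p\{\Pi(A\mid w>T)-\Pi^T(A)\}\in[-p,p].
\]
We have $s_T^2\le\Delta_T$ and $\E\,\hP(w>T)\le T\Q(w>T)\le\Delta_T$.
So $\hP(A)-\Pi^T(A)=\hP(g)+\hP(g')$ has second moment at most $18\Delta_T/(1-p)^2$, and its mean is at most $3\Delta_T/(1-p)^2$ in absolute value.
Consequently
\begin{align}
e_T(A)^2\le b(A)^2+\frac{24\Delta_T}{(1-p)^2},
\qquad
\E\,\hP(A)\le\Pi^T(A)+\frac{3\Delta_T}{(1-p)^2}.
\label{eq:window}
\end{align}
In the other direction, for every $p$,
\begin{align}
e_T(\{w>T\})\ge p-\Delta_T.
\label{eq:windowlower}
\end{align}

A sojourn is a maximal run of times in $\{0,\ldots,T-1\}$ with no acceptance after its first time.
Let $T\tau_1,T\tau_2,\ldots$ be the lengths of the sojourns spent in a set $A$, so that $\hP(A)=\sum_j\tau_j$.
The next lemma says that these sojourns contribute additively to the error when $A$ is rarely visited.

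\begin{lemma}
\label{lem:sojourn}
Let $c>0$ and $\psi_c(s)=|s-c|-c$. Then
\[
0\le\E|\hP(A)-c|-c-\E\sum_j\psi_c(\tau_j)\le\frac4c\left(\E\,\hP(A)\right)^2.
\]
\end{lemma}

\begin{proof}
For $s\ge0$ we have $\psi_c(s)=2(s-c)_+-s$.
For $s,t\ge0$,
\[
0\le(s+t-c)_+-(s-c)_+-(t-c)_+\le(s\wedge t)I_{\{s+t>c\}}\le\frac{2st}c.
\]
By induction, $0\le\psi_c(\sum_j\tau_j)-\sum_j\psi_c(\tau_j)\le(4/c)\sum_{i<j}\tau_i\tau_j$.
Now $T^2\sum_{i<j}\tau_i\tau_j$ counts the pairs $s<t<T$ with $X_s,X_t\in A$ and an acceptance in $(s,t]$.
By Lemma~\ref{lem:marginal}(iv), its expectation is at most
\[
\sum_{s<t<T}\Prob(X_s\in A)\Prob(X_{t-s-1}\in A)\le T^2\left(\E\,\hP(A)\right)^2.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Write $\rho=\rho_T$ and $u=T\rho$.
Then $u\le T$, $\Pi(w\wedge u)=T\rho^2$ and $\Pi(w>u)\le\rho$.

\emph{Upper bound on $R_T$.}
We may assume $\rho\le1/4$.
Write $\Pi(w>u)=\rho(1-y^2)$ with $y\in[0,1]$, so that $s_u=\rho y$.
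By \eqref{eq:split} and Lemmas~\ref{lem:marginal}(iii) and~\ref{lem:variance},
\[
e_T(A)\le\frac{\sqrt8\,s_u}{M(u)}+2\Pi(w>u)\le\rho\left(\frac{4\sqrt8}3y+2-2y^2\right)\le4\rho.
\]

\emph{Lower bound on $R_T$.}
Since $\E\,\hP(w>2T)\le T\Q(w>2T)\le\Pi(w>2T)/2$, we have $R_T\ge\Pi(w>2T)$.
We may therefore assume $\Pi(w>2T)\le\rho/8$.

Order the states by weight, breaking ties with a Borel injection of $\X$ into $[0,1]$.
No atom exceeds $1/2$, so there is an upper set $A$ with $1/4\le\Pi(A)\le3/4$.
Since $A$ is an upper set, $\Pi((w\wedge u)I_A)\ge\Pi(A)\Pi(w\wedge u)\ge u\rho/4$, and hence
\begin{align}
\int_{A\cap\{w\le2T\}}(w\wedge u)\,d\Pi\ge\frac{u\rho}8.
\label{eq:mass}
\end{align}
Let $y\in A$ and $x\notin A$.
The difference $\K_v(y,A)-\K_v(x,A)$ vanishes if $v\ge w(y)$, and it is at least $1/4$ otherwise by Lemma~\ref{lem:marginal}(iii).
Thus $\phi_m=\sum_{k<m}\P^kI_A$ satisfies
\begin{align}
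\phi_m(y)-\phi_m(x)\ge\frac14\sum_{k<m}(1-a(w(y)))^k\ge\frac{w(y)\wedge m}8.
\label{eq:gap}
\end{align}

Let $Z_t=T\,\E[\hP(A)\mid X_0,\ldots,X_t]-T\,\E\,\hP(A)$ and $Z_{-1}=0$.
This is a martingale with $\E|Z_t|\le TR_T$.
Its increment $d_t$ is $\phi_{T-t}(X_t)$ minus its conditional mean.
Let $\chi_b(x)=x^2$ for $|x|\le b$ and $\chi_b(x)=2b|x|-b^2$ otherwise, and take $b=u/16$.
Comparing second derivatives shows that
\[
\chi_{2b}(z+d)-\chi_{2b}(z)-\chi_{2b}'(z)d\ge\chi_b(d)I_{\{|z|\le b\}}.
\]
Since $\chi_{2b}(z)\le4b|z|$, summing over $t$ gives
\begin{align}
\frac{uTR_T}4\ge\E\,\chi_{2b}(Z_{T-1})\ge\sum_{t=0}^{T-1}\E\left[\chi_b(d_t)I_{\{|Z_{t-1}|\le b\}}\right].
\label{eq:huber}
\end{align}
If $TR_T\ge b/8$, then $R_T\ge\rho/128$ and we are done.
Otherwise, by Markov's inequality and Lemma~\ref{lem:marginal}(iii), the event $\{|Z_{t-1}|\le b,\;X_{t-1}\notin A\}$ has probability at least $1/8$.
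For $t=0$ we take this event to be the whole space.

On this event, the conditional law of $X_t$ agrees with $\Q$ on $A$ and gives $A^c$ mass $\Q(A^c)\ge1/4$.
Let $d_t'$ be a conditionally independent copy of $d_t$, and let $m=T-t$.
By convexity, the conditional mean of $\chi_b(d_t)$ is at least that of $\chi_b((d_t-d_t')/2)$.
We keep only the outcomes where exactly one copy lands in $A$, and use \eqref{eq:gap} and $\chi_b(x)\ge|x|(|x|\wedge b)$.
The conditional mean is then at least
\[
\frac1{512}\int_A(w\wedge m)(w\wedge m\wedge u)\,d\Q
\ge\frac1{512}\cdot\frac{m^2}{2T^2}\int_{A\cap\{w\le2T\}}(w\wedge u)\,d\Pi.
\]
Now \eqref{eq:mass} and \eqref{eq:huber} yield
\[
\frac{uTR_T}4\ge\frac18\cdot\frac1{512}\cdot\frac T6\cdot\frac{u\rho}8,
\]
that is, $R_T\ge\rho/49152$.

\emph{Bounds on $2-R_T$.}
Write $\theta=\theta_T$ and $v_0=(T+1)/2$.
Since $\bar h(v)\le v_0/v$,
\[
e_T(\{w>v_0\})\ge\Pi(w>v_0)-v_0\Q(w>v_0)=1-\theta.
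\]
This gives $2-R_T\le2\theta$.
Conversely, let $A$ be any Borel set, $c=\Pi(A)$ and $c'=\E\,\hP(A)$.
By convexity, $e_T(A)\le c'(1-c)+(1-c')c\le\{1+(c-c')^2\}/2$.
Also $|c-c'|\le1-\beta$, where $\beta=\Pi(1\wedge\bar h(w))$.
Therefore $2-R_T\ge\beta(2-\beta)$.

Lemma~\ref{lem:marginal}(ii) gives $h_k(v)\ge(1\wedge k/v)/2$.
So $\bar h(v)\ge(1\wedge T/v)/4$ and $\beta\ge\theta/4$.
For $v\ge v_0$ we have $a(v)\le a(v_0)=\theta/v_0$, and so
\[
h_k(v)\ge\frac kv(1-a(v))^{k-1}\ge\frac kv(1-2\theta),\qquad k\le T.
\]
As $\bar h$ is nonincreasing, it follows that $\beta\ge\theta(1-2\theta)$.
These two bounds on $\beta$ complete the proof of \eqref{eq:rate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Write $q=1-p$ and $\Delta=\Delta_T$.
Implied constants depend only on $\gamma$.
Direct integration gives $G_p(q/\lambda)=F_p(\lambda)/(q\lambda)$.

By repeated use of Rolle's theorem, a function of the form of $F_p$ has at most four real zeros, counted with multiplicity.
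We have $F_p(0)=0$, $F_p'(0)=q>0$, $F_p(-\infty)=\infty$ and $F_p(\infty)=-\infty$.
So there is a negative zero, and the number of positive zeros is odd.
This number must be one, and $G_p(x)>0$ exactly when $x>q/\lambda_p$.

From the definition, $|G_p(x)-1|\le\min\{1/q,1/(2x)\}$.
The closed form shows that $G_p(x)\to-p/q$ as $x\to0$, uniformly for $p\in[\gamma,1-\gamma]$.
Choose $\kappa=\kappa(\gamma)\in(0,1)$ so small that, for all such $p$, we have $G_p\le0$ on $(0,\kappa]$ and
\begin{align}
\omega=e^{-\gamma^2/(4\kappa)}<\frac12,
\qquad
(1-2\omega)\left(\frac1q-\frac{3\kappa}{q^2}\right)\ge1.
\label{eq:kappa}
\end{align}
Since $R_T$ and $G_p$ are bounded, we may assume that $\Delta$ is smaller than any fixed constant depending on $\gamma$.
In particular, take $\Delta\le\kappa\gamma/2$.
We will use
\begin{align}
\frac1T\le\frac\Delta{q^2},
\qquad
T\Q(w>\kappa T)\le\frac\Delta{\kappa^2},
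\qquad
-\frac\Delta{x^2}\le Ta(xT)-\frac qx\le\Delta.
\label{eq:basic}
\end{align}
The first bound follows from \eqref{eq:delta} and the second from the definition of $\Delta$.
The third follows by splitting $xTa(xT)=\Pi(1\wedge xT/w)$ at $w=T$.

\emph{Localization.}
By \eqref{eq:windowlower}, only sets with $e_T(A)\ge p-\Delta$ matter for the supremum.
Passing to the complement, we may assume $b(A)\ge0$.
Then \eqref{eq:window} gives
\[
\Pi(A^c\cap\{w>T\})+p\,\Pi^T(A)=p-b(A)=O(\Delta).
\]
It therefore suffices to consider sets with $\Pi(A\triangle\{w>T\})=O(\Delta)$.
The set $A_*=\{w>qT/\lambda_p\}$ has this property, because $\kappa\le q/\lambda_p\le1/2$.

For any such set, $c=\Pi(A)=p+O(\Delta)$, and $\E\,\hP(A)=O(\Delta)$ by \eqref{eq:window}.
Also $|\psi_c(s)-\psi_p(s)|=O(\Delta s)$, since the two functions agree for $s\le c\wedge p$.
Lemma~\ref{lem:sojourn} gives
\begin{align}
e_T(A)=\Pi(A)+\E\sum_j\psi_p(\tau_j)+O(\Delta^2).
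\label{eq:additive}
\end{align}
The main terms are additive in $A$.
We treat $A_1=A\cap\{w>\kappa T\}$ and $A_0=A\setminus A_1$ separately.

\emph{Large weights.}
A sojourn starts in $dy$ at time $t$ with probability $\iota_t(y)\Q(dy)$, where $\iota_0=1$ and $\iota_t(y)=\E\,\alpha(X_{t-1},y)$.
Its length is $L\wedge(T-t)$, where $\Prob(L>k)=(1-a)^k$ and $a=a(w(y))$.
Let $x=w(y)/T>\kappa$.
By \eqref{eq:basic},
\[
1-\iota_t(y)\le\Prob(w(X_{t-1})>\kappa T)\le T\Q(w>\kappa T)=O(\Delta).
\]
With $k_s=\lfloor sT\rfloor$,
\[
\frac1T\sum_{t=0}^{T-1}\E\,\psi_p\left(\frac{L\wedge(T-t)}T\right)
=\int_0^1\sgn(s-p)\left(1-\frac{k_s}T\right)(1-a)^{k_s}\,ds.
\]
Since $a\le1/(\kappa T)$, \eqref{eq:basic} also gives
\[
|(1-a)^{k_s}-e^{-qs/x}|\le Ta^2+a+|Ta-q/x|=O(\Delta).
\]
The last integral is therefore $x(G_p(x)-1)+O(\Delta)$.
Integrate over $A_1$ against $T\,d\Q=d\Pi/x$, a measure of total mass $O(\Delta)$ on $A_1$.
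After adding $\Pi(A_1)$, the contribution of $A_1$ to \eqref{eq:additive} is
\[
\int_{A_1}G_p(w/T)\,d\Pi+O(\Delta^2).
\]

\emph{Small weights.}
We show that the contribution of $A_0$ is nonpositive.
On $A_0$, \eqref{eq:basic} gives $Ta(w)\ge Ta(\kappa T)\ge q/(2\kappa)$, and we may assume $\lfloor pT\rfloor\ge pT/2$.
Given its starting time and state, a sojourn in $A_0$ then satisfies
\[
\Prob(\tau>p+s)\le(1-a)^{\lfloor pT\rfloor}\Prob(\tau>s)\le\omega\,\Prob(\tau>s),\qquad s\ge0.
\]
Hence $\E\,\psi_p(\tau)\le-(1-2\omega)\E\tau$.
The contribution of $A_0$ is at most
\begin{align}
\Pi(A_0)-(1-2\omega)\E\,\hP(A_0)\le\Pi(A_0)\{1-(1-2\omega)\bar h(\kappa T)\}.
\label{eq:low}
\end{align}
We have $M(\kappa T)\ge q-\Delta/\kappa>0$ and $1/M(N_k)\ge1/q-(M(N_k)-q)_+/q^2$.
Moreover, for $k\le T$,
\[
\E(M(N_k)-q)_+\le\int_{\{w>T\}}ka(w)\,d\Pi\le\Delta.
\]
Lemma~\ref{lem:marginal}(ii) now gives
\[
\bar h(\kappa T)\ge\frac1q-\frac1{qT}\sum_{k=1}^T(1-a(\kappa T))^k-\frac\Delta{q^2}\ge\frac1q-\frac{3\kappa}{q^2}.
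\]
By \eqref{eq:kappa}, the right side of \eqref{eq:low} is nonpositive.

We conclude that $e_T(A)\le\int G_p(w/T)_+\,d\Pi+O(\Delta^2)$ for every localized set.
For $A=A_*$ the set $A_0$ is empty, and equality holds up to $O(\Delta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Let $p=\e/2$.
By \eqref{eq:delta} and \eqref{eq:local}, $u_n\to\infty$ and $\sup_T\Delta_T=O(1/b_n)$.
Choose a large constant $L$.
Then for all large $n$, \eqref{eq:windowlower} shows that $R_T>\e$ for every $T\le u_ne^{-L}$.
Likewise, \eqref{eq:window} and $|b(A)|\le\Pi(w>T)$ show that $R_T<\e$ for every $T\ge u_ne^L$.

It remains to consider $T=u_ne^{s_n}$ with $s_n\to s\in[-L,L]$.
By monotonicity, \eqref{eq:local} holds locally uniformly in $s$.
So $p_n=\Pi_n(w_n>T)=p-s/b_n+o(1/b_n)$.
Let $\nu_n$ be $b_n$ times the law of $\log(w_n/T)$ under $\Pi_n$.
Then $\nu_n$ converges vaguely to Lebesgue measure, and its mass on unit intervals is uniformly bounded.
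Theorem~\ref{thm:second} gives
\[
b_n(R_T/2-p)=-s+\int_\R\left\{G_{p_n}(e^y)_+-I_{\{y>0\}}\right\}\nu_n(dy)+o(1).
\]
The integrand is $O(e^{-|y|})$ and converges locally uniformly to a function that is continuous except at $0$.
Hence the integral tends to
\[
\int_0^\infty\left\{G_p(x)_+-I_{\{x>1\}}\right\}\frac{dx}x
=\log\frac{\lambda_p}{1-p}+\int_{(1-p)/\lambda_p}^\infty(G_p(x)-1)\frac{dx}x.
\]
By Fubini's theorem, this equals $\log C(\e)$.
Thus $b_n(R_T/2-p)=\log(C(\e)u_n/T)+o(1)$ uniformly for $|\log(T/u_n)|\le L$, which proves both claims.
\end{proof}

The proof of Theorem~\ref{thm:uniform} is given in Appendix~\ref{app:uniform}.

\section{Applications}
\label{sec:applications}

We revisit the Gaussian examples of \citet{brown} and extend one of them to general products.
Throughout, $\e\in(0,2)$ is fixed and $z=\Phi^{-1}(1-\e/2)$.

\subsection{Application: Gaussian mean mismatches}

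Let $\Pi=N(\mu,I_d)$ and $\Q=N(0,I_d)$ with $r=\|\mu\|\to\infty$.
Under $\Pi$, the log weight is $N(r^2/2,r^2)$.
So $\delta=O(1/r)$, and \eqref{eq:local} holds with $u=\exp(r^2/2+zr)$ and $b=r/\Phi'(z)$.
Theorem~\ref{thm:length} gives
\[
T_\e\sim C(\e)\exp(r^2/2+zr).
\]

Theorem~\ref{thm:uniform} applies at all times, and Theorem~\ref{thm:rate} makes the decay after the window explicit.
For $y>0$ and $u=\exp((1/2+y)r^2)$,
\[
\Pi(1\wedge w/u)=1-\Phi(yr)+e^{(1/2-y)r^2}\Phi((y-1)r)=\exp\{-(\mathcal I(y)+o(1))r^2\},
\]
where $\mathcal I(y)=y^2/2$ for $y\le1$ and $\mathcal I(y)=y-1/2$ for $y\ge1$.
For $T=\lceil\exp(\beta r^2)\rceil$, the equation for $\rho_T$ becomes $1/2+y+\mathcal I(y)=\beta$ on the exponential scale.
Therefore
\[
-\frac{\log R_T}{r^2}\to
\begin{cases}
(\sqrt{2\beta}-1)^2/2,&1/2<\beta\le2,\\
(\beta-1)/2,&\beta\ge2.
\end{cases}
\]
Extrapolating the Gaussian profile would give the strictly larger exponent $(\beta-1/2)^2/2$.
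That extrapolation understates the risk by a factor exponential in $r^2$.

\subsection{Application: Product measures and Gaussian variance mismatches}

Let $\Pi_d$ and $\Q_d$ be $d$-fold products of a fixed pair $(\Pi_1,\Q_1)$.
Suppose that under $\Pi_1$ the log weight is nonlattice, with mean $\H$, variance $\V>0$ and finite third central moment $m_3$.
Esseen's expansion \citep[Section XVI.4]{feller} states that, uniformly in $y$,
\[
\Pi_d\left(\log w_d\le d\H+y\sqrt{d\V}\right)=\Phi(y)+\frac{m_3(1-y^2)\Phi'(y)}{6\V^{3/2}\sqrt d}+o(d^{-1/2}).
\]
This gives $\delta=O(d^{-1/2})$ and verifies \eqref{eq:local} with $b_d=\sqrt{d\V}/\Phi'(z)$.
Theorem~\ref{thm:length} yields
\[
T_\e\sim C(\e)\exp\left(d\H+z\sqrt{d\V}+\frac{m_3}{6\V}(z^2-1)\right).
\]
In particular, for $\Pi_d=N(0,I_d)$ and $\Q_d=N(0,\tau^2I_d)$ with $\tau\ne1$, put $c=\tau^{-2}-1$ to get
\[
T_\e\sim C(\e)\exp\left(d\log\tau+\frac{cd}2+z|c|\sqrt{\frac d2}+\frac c3(z^2-1)\right).
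\]
If the log weight is lattice, the Berry-Esseen theorem still gives $\delta=O(d^{-1/2})$.
Theorem~\ref{thm:uniform} then applies, and Theorem~\ref{thm:second} evaluates the risk in the window with error $O(1/d)$.

\appendix

\section{Proof of Theorem~\ref{thm:uniform}}
\label{app:uniform}

For a Borel set $A$, define
\[
W(A)=\frac1T\sum_{t=1}^TI_A(Y_t)w(Y_t)\Ex_t-\Pi(A),
\qquad
S(A)=\frac1T\sum_{t=1}^TI_A(Y_t)\min\{t,w(Y_t)\Ex_t\}.
\]
Then $\E W(A)=0$ and $\E W(A)^2\le2\Pi(wI_A)/T$.
For $v>0$ we have $\sum_{t\ge1}\E(v\Ex_t-t)_+\le v^2$, and so
\begin{align}
\E\left|S(\{w\le u\})-M(u)-W(\{w\le u\})\right|\le s_u^2.
\label{eq:SW}
\end{align}
We need two lemmas, which are proved at the end.
The first replaces the chain by an independent sum.
The second allows us to identify the worst set.

\begin{lemma}
\label{lem:coupling}
Consider a sequence of pairs and times with $\rho=\rho_T\to0$ and $T\rho^2\to\infty$.
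Let $1\le v\le T\rho\le u'=O(T\rho)$, and suppose $\Pi(w>v)\to0$.
For every sequence of Borel sets $A\subseteq\{v<w\le u'\}$, the chain can be coupled with $(Y_t,\Ex_t)_{t\ge1}$ so that
\[
\E|\hP(A)-\Pi(A)-W(A)|=o(\rho).
\]
\end{lemma}

\begin{lemma}
\label{lem:median}
Let $U=\sum_{i=1}^N\zeta_i\Ex_i$, where $N$ is Poisson, the $\zeta_i$ are identically distributed, bounded and nonnegative, and all variables are independent.
Then $\Prob(U\le\E U)\ge1/2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $T=T_n$ be any sequence and write $\rho=\rho_T$.
Every atom of $\Pi$ has mass at most $\delta$, so Theorem~\ref{thm:rate} gives $R_T\ge\rho/50000$ for large $n$.
It suffices to prove
\begin{align}
\sup_Ae_T(A)=\E|S_T-1|+o(\rho).
\label{eq:goal}
\end{align}
By passing to subsequences, we may assume that $\rho$ is bounded below or tends to zero.

Let $p=\Pi(w>T)$.
By \eqref{eq:window}, \eqref{eq:windowlower} and the trivial bound $e_T(A)\le p+(1-p)$, we have $|\sup_Ae_T(A)-p|\le3\Delta_T^{1/4}$.
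By \eqref{eq:SW} and $\E S(\{w>T\})\le\Delta_T$, we have $\E|S_T-(1-p)|\le2\Delta_T+\sqrt{2\Delta_T}$.
Since $\Delta_T\le4\delta$, this proves \eqref{eq:goal} when $\rho$ is bounded below.
From now on assume $\rho\to0$, and let $u=T\rho$.

\emph{Removing the small weights.}
Let $v$ be the first of $u,u/2,u/4,\ldots$ with $\Pi(w>v)\ge\sqrt\delta$, and let $H=\{w>v\}$.
Then $\Pi(H)\le\rho+2\sqrt\delta\to0$ and $T\rho^2=\Pi(w\wedge u)\ge v\sqrt\delta$.
By \eqref{eq:delta}, $v\ge M(v)^2/(2\delta)$ and $s_v^2\le2\delta v/T$.
It follows that
\begin{align}
v\to\infty,\qquad T\rho^2\to\infty,\qquad s_v=o(\rho).
\label{eq:scales}
\end{align}
Apply \eqref{eq:split} at level $v$.
The function $g'$ is a convex combination of $I_{A\cap H}$ and $-I_{H\setminus A}$.
Lemma~\ref{lem:variance} therefore gives
\begin{align}
\sup_Ae_T(A)=\sup_{A\subseteq H}e_T(A)+o(\rho).
\label{eq:heavy}
\end{align}

\emph{Separating the largest weights.}
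Fix an integer $J\ge2$.
Below, $O(\cdot)$ has an absolute constant and $o(\cdot)$ may depend on $J$.
Since $\Pi(w>u)\le\rho$, some $K\in\{J,J^2,\ldots,J^J\}$ satisfies $\Pi(Ku/J<w\le Ku)\le\rho/J$.
Let $B=\{w\le Ku\}$.
Then
\[
s_{Ku}^2\le\frac{2K\rho^2}J,
\qquad
\Pi(B^c)\le\rho,
\qquad
T\Q(B^c)\le\frac1K.
\]
For any $A$, the variable $Z_A=W(A\cap B)-\Pi(A\setminus B)$ satisfies $\E Z_A^2\le5K\rho^2/J$.
If $U\ge0$ is any integrable variable with $\Prob(U>0)\le1/K$, then
\begin{align}
\bigl|\,\E|Z_A+U|-\E|Z_A|-\E U\,\bigr|\le2\,\E\left[|Z_A|I_{\{U>0\}}\right]\le2\rho\sqrt{5/J}.
\label{eq:rare}
\end{align}
This applies to $U=S(A\setminus B)$ and to $U=\hP(A\setminus B)$, since each is positive only if one of $T$ draws from $\Q$ falls in $B^c$.
These two variables have means
\[
\int_{A\setminus B}\frac1T\sum_{k=1}^T(1-e^{-k/w})\,d\Pi
\quad\text{and}\quad
\int_{A\setminus B}\bar h(w)\,d\Pi.
\]
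By Lemma~\ref{lem:marginal}(ii), the integrands differ by $O(1/v+\rho)$, so the means differ by $o(\rho)$.
Put $\Lambda(A)=\E|Z_A|+\E S(A\setminus B)$.
Lemma~\ref{lem:coupling} applied to $A\cap B$, together with \eqref{eq:SW} and \eqref{eq:rare}, gives
\begin{align}
e_T(A)&=\Lambda(A)+O(\rho/\sqrt J)+o(\rho)\quad\text{uniformly in }A\subseteq H,
\label{eq:chain}\\
\E|S_T-1|&=\Lambda(\X)+O(\rho/\sqrt J)+o(\rho).
\label{eq:sum}
\end{align}

\emph{Maximizing over sets.}
Define $\widetilde W(A)$ like $W(A)$, but with an independent Poisson number $N$ of summands, where $\E N=T$.
Then $\E|\widetilde W(A)-W(A)|\le\E|N-T|/T\le T^{-1/2}=o(\rho)$.
The variables $\widetilde W(A\cap B)$ and $\widetilde W(B\setminus A)$ are independent and centered.
By Lemma~\ref{lem:median}, $\E|\widetilde W(B)-c|$ is nondecreasing in $c\ge0$.
Using Jensen's inequality and then this monotonicity,
\[
\E|\widetilde W(A\cap B)-\Pi(A\setminus B)|
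\le\E|\widetilde W(B)-\Pi(A\setminus B)|
\le\E|\widetilde W(B)-\Pi(B^c)|.
\]
Hence $\Lambda(A)\le\Lambda(\X)+o(\rho)$ uniformly in $A$.
On the other hand, $|\Lambda(H)-\Lambda(\X)|\le\E|W(H^c)|=o(\rho)$ by \eqref{eq:scales}.
Combining these facts with \eqref{eq:heavy}, \eqref{eq:chain} and \eqref{eq:sum} proves \eqref{eq:goal} up to an error $O(\rho/\sqrt J)$.
Since $J$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
Let $H=\{w>v\}$, $\eta=\Pi(H)$, $B=\{w\le u'\}$ and $\sigma^2=\Pi(wI_B)$.
For large $n$ we have $\eta\le1/4$, $\sigma\ge1/2$ and $\sigma^2=O(T\rho^2)$.
Use \eqref{eq:split} at level $u'$, and note that $\Pi^{u'}(A)\le2\eta$.
Since $g'=-\Pi^{u'}(A)I_{B^c}$, we have $\E|\hP(g')-\Pi(g')|\le4\eta\rho$.
Both $\hP(g)$ and $W(A)$ are $O(\rho)$ in $L^2$.
It therefore suffices to show that $\hP(g)-W(A)=o(\rho)$ in probability.

From any state in $H^c$, the law of the next state agrees with $\Q$ on $H$.
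Merging $H^c$ into a single state thus gives a Markov chain, and $X_0$ is distributed as a step from that state.
The function $g$ is constant on $H^c$.
Cut the path of the merged chain after each visit to $H^c$.
The resulting cycles are independent and identically distributed.
Let $\xi_i$ be the sum of $g$ over the $i$th cycle.

On $H$, \eqref{eq:a} gives $w\le1/a(w)\le w/(1-\eta)$.
Let $\mu_k$ be the subprobability law of the state of the $k$th sojourn in $H$ within a cycle, so that $\mu_1=\Q|_H$.
At the end of a sojourn at $x\in H$, the chain moves to $dy\subseteq H$ with probability at most $\Q(dy)/a(w(x))\le2w(x)\Q(dy)$.
By induction,
\[
\mu_k\le(2\eta)^{k-1}\Q|_H.
\]
In particular, cycles are finite.
Kac's formula, which expresses an invariant measure through the expected sums over a cycle \citep[Section 10.2]{meyn}, gives $\E\xi_i=\Pi(g)/\Pi(H^c)=0$.

A sojourn at $y\in H$ has second moment at most $8w(y)^2$.
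So the time spent in $B$ during the $k$th sojourn has second moment at most $8(2\eta)^{k-1}\sigma^2$.
By Minkowski's inequality, the total time a cycle spends in $B$ has $L^2$ norm $O(\sigma)$.
The time it spends in $B\cap H$ after its first sojourn has $L^2$ norm $O(\sqrt\eta\,\sigma)$.

We now construct the coupling.
If $Y_i\notin H$, let cycle $i$ be a single visit to $H^c$.
Otherwise start it at $Y_i$ and hold it there for $L_i=\lceil\Ex_i/\lambda_i\rceil$ steps, where $\lambda_i=-\log(1-a(w(Y_i)))$.
Complete the cycle with independent randomness.
Since $1/a-1\le1/\{-\log(1-a)\}\le1/a$, we have
\[
|L_i-w(Y_i)\Ex_i|\le1+\{1+2\eta w(Y_i)\}\Ex_i.
\]
Let $\xi_i'=I_A(Y_i)w(Y_i)\Ex_i-\Pi(A)$.
The preceding bounds give
\[
\E\xi_i^2=O(\sigma^2),
\qquad
\E(\xi_i-\xi_i')^2=O(1+\eta\sigma^2).
\]
The differences $\xi_i-\xi_i'$ are independent and centered, so
\[
\E\left(\frac1T\sum_{i=1}^T\xi_i-W(A)\right)^2=O\left(\frac{1+\eta\sigma^2}T\right)=o(\rho^2).
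\]

Finally, let $n_T$ be the number of times $t<T$ with $X_t\notin H$.
By Lemma~\ref{lem:marginal}(iii) and Markov's inequality, with probability at least $1-\eta-\sqrt\eta$ we have both $X_{T-1}\notin H$ and $T-n_T\le\sqrt\eta\,T$.
On this event $T\hP(g)=\sum_{i\le n_T}\xi_i$.
By Kolmogorov's maximal inequality,
\[
\max_{0\le j\le\sqrt\eta\,T}\Big|\sum_{T-j<i\le T}\xi_i\Big|=O(\eta^{1/4}\sqrt T\sigma)=o(T\rho)
\]
in probability, which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:median}]
We deform the Fourier inversion integral to the curve on which the cumulant function is real.
This curve is the spine studied by \citet{kwasnicki} for L\'evy processes with completely monotone jumps.

By approximation and the portmanteau theorem, we may assume that $\zeta_1$ takes finitely many values.
We may also assume $m=\E U>0$.
The cumulant function of $U-m$ then extends to the rational function
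\[
\Psi(z)=\sum_jc_j\left(\frac1{1-x_jz}-1-x_jz\right),
\qquad c_j,x_j>0,
\]
and $\Psi(z)=-mz+O(1)$ at infinity.
The only atom of $U$ is at $0$, so Fourier inversion gives
\[
\Prob(U>m)=\frac12+\frac1\pi\int_0^\infty\operatorname{Im}e^{\Psi(it)}\,\frac{dt}t.
\]
We have
\[
\operatorname{Im}\Psi(z)=\ell(z)\operatorname{Im}z,
\qquad
\ell(z)=\sum_jc_jx_j\left(|1-x_jz|^{-2}-1\right).
\]
For $r>0$, the function $\varphi\mapsto\ell(re^{i\varphi})$ has negative derivative on $(0,\pi/2]$ and is negative at $\pi/2$.
Let $\varphi(r)$ be its zero in $(0,\pi/2)$ if there is one, and $0$ otherwise.
The curve $z(r)=re^{i\varphi(r)}$ is continuous and semialgebraic, hence piecewise smooth and locally rectifiable.
It passes above the poles $1/x_j$, because $\ell$ is infinite there.
Also $\varphi(r)\to\pi/2$ as $r\to0$, and $\varphi(r)=0$ for large $r$.

The function $k(r)=\Psi(z(r))$ is real, and we claim that it decreases from $0$ to $-\infty$.
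On an interval where $\varphi=0$, we have $k'(r)=\ell(r)\le0$.
Where $\varphi>0$,
\[
\operatorname{Re}(z\Psi'(z))=\partial_\varphi\operatorname{Im}\Psi=r\sin\varphi\;\partial_\varphi\ell<0.
\]
Since $z\Psi'(z)=k'(r)/(1/r+i\varphi'(r))$, this forces $k'(r)<0$ and proves the claim.

Apply Cauchy's theorem to $e^{\Psi(z)}/z$ in the region between the curve and the imaginary axis, cut off by a small and a large circular arc.
The small arc contributes nothing in the limit because $\varphi(0+)=\pi/2$.
The large arc contributes nothing because $|e^{\Psi(z)}|=O(e^{-m\operatorname{Re}z})$.
On the curve, $\operatorname{Im}(e^\Psi dz/z)=e^k\,d\varphi$.
Integration by parts gives
\[
\Prob(U>m)=\frac12+\frac1\pi\int_0^\infty e^{k(r)}\,d\varphi(r)
=\frac1\pi\int_0^\infty\varphi(r)\,d\bigl(-e^{k(r)}\bigr)\le\frac12,
\]
since $\varphi\le\pi/2$ and $d(-e^k)$ is a probability measure.
\end{proof}

\begin{thebibliography}{99}

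\bibitem[Beh et~al.(2026)]{beh}
J.~Beh, E.~Flayac, J.~Morio, and F.~Simatos.
Consistency considerations for rare-event importance sampling.
arXiv:2611.10094, 2026.

\bibitem[Bertholom et~al.(2026)]{BDR}
F.~Bertholom, R.~Douc, and F.~Roueff.
Theoretical comparison of independent-based samplers.
arXiv:2612.35556, 2026.

\bibitem[Block and Shetty(2026)]{BS}
A.~Block and A.~Shetty.
Partition function estimation under bounded $f$-divergence.
arXiv:2602.23535, 2026.

\bibitem[Brown(2026)]{brown}
A.~Brown.
Convergence of independence Metropolis-Hastings algorithms in high dimensions: iteration lengths, cutoff profiles, and diagnostic unreliability.
arXiv:2610.34531, 2026.

\bibitem[Chatterjee and Diaconis(2018)]{CD}
S.~Chatterjee and P.~Diaconis.
The sample size required in importance sampling.
\emph{Annals of Applied Probability}, 28:1099--1135, 2018.

\bibitem[Daeijavad and Asoodeh(2026)]{DA}
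A.~Daeijavad and S.~Asoodeh.
Local and global contraction principles for MCMC mixing.
arXiv:2606.03033, 2026.

\bibitem[Deligiannidis et~al.(2024)]{DJKW}
G.~Deligiannidis, P.~E. Jacob, E.~M. Khribch, and G.~Wang.
On importance sampling and independent Metropolis-Hastings with an unbounded weight function.
arXiv:2411.09514, 2024.

\bibitem[Deligiannidis and Lee(2018)]{DL}
G.~Deligiannidis and A.~Lee.
Which ergodic averages have finite asymptotic variance?
\emph{Annals of Applied Probability}, 28:2309--2334, 2018.

\bibitem[Douc and Robert(2011)]{DR}
R.~Douc and C.~P. Robert.
A vanilla Rao-Blackwellization of Metropolis-Hastings algorithms.
\emph{Annals of Statistics}, 39:261--277, 2011.

\bibitem[Feller(1971)]{feller}
W.~Feller.
\emph{An Introduction to Probability Theory and Its Applications}, volume~II.
Wiley, second edition, 1971.

\bibitem[Hastings(1970)]{hastings}
W.~K. Hastings.
Monte Carlo sampling methods using Markov chains and their applications.
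\emph{Biometrika}, 57:97--109, 1970.

\bibitem[Kwa\'snicki(2019)]{kwasnicki}
M.~Kwa\'snicki.
Fluctuation theory for L\'evy processes with completely monotone jumps.
\emph{Electronic Journal of Probability}, 24, 2019. arXiv:1811.06617.

\bibitem[Liu(1996)]{liu}
J.~S. Liu.
Metropolized independent sampling with comparisons to rejection sampling and importance sampling.
\emph{Statistics and Computing}, 6:113--119, 1996.

\bibitem[Mengersen and Tweedie(1996)]{MT}
K.~L. Mengersen and R.~L. Tweedie.
Rates of convergence of the Hastings and Metropolis algorithms.
\emph{Annals of Statistics}, 24:101--121, 1996.

\bibitem[Meyn and Tweedie(2009)]{meyn}
S.~P. Meyn and R.~L. Tweedie.
\emph{Markov Chains and Stochastic Stability}.
Cambridge University Press, second edition, 2009.

\bibitem[Smith and Tierney(1996)]{ST}
R.~L. Smith and L.~Tierney.
Exact transition probabilities for the independence Metropolis sampler.
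Preprint, 1996.

\bibitem[Tierney(1994)]{tierney}
L.~Tierney.
Markov chains for exploring posterior distributions.
\emph{Annals of Statistics}, 22:1701--1728, 1994.

\bibitem[Wang(2022)]{wang}
G.~Wang.
Exact convergence analysis of the independent Metropolis-Hastings algorithms.
\emph{Bernoulli}, 28:2012--2033, 2022.

\end{thebibliography}

\end{document}
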